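\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm d}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\normal}{\mathsf N}
\newcommand{\Dhel}{D_{\mathrm H}}
\newcommand{\Dchi}{D_{\chi}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{An elementary proof of the sharp finite-sample guarantees\\ for maximum likelihood in logistic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

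\begin{document}
\maketitle

\begin{abstract}
In well-specified logistic regression with Gaussian covariates, dimension $d$ and signal strength $B$, the maximum likelihood estimator (MLE) needs of order $B(d+t)$ observations to exist with probability $1-e^{-t}$. From that sample size on, its excess risk is at most of order $(d+t)/n$. We give a short, self-contained proof of both directions of this theorem of Chardon, Lerasle and Mourtada. Existence and the risk bound follow from convexity and two moments of the likelihood ratio at a fixed parameter, without any control of the empirical gradient or Hessian. Non-existence follows from the fact that, as long as the optimal exponential loss is at least one, each additional Gaussian covariate lowers it by a constant on average. The first argument also applies to regular non-Gaussian designs, where it reduces the logarithmic factors.
\end{abstract}

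\section{Introduction}

Logistic regression is the standard model for a binary response, and it is usually fitted by maximum likelihood. For Gaussian covariates, Chardon, Lerasle and Mourtada~\cite{CLM} determined the finite-sample behavior of this estimator up to universal constants. The purpose of this paper is to obtain their result by elementary means.

\subsection{Problem setting and main questions}

Let $d\geq2$ and $\sigma(s)=1/(1+e^{-s})$. We observe independent copies $(X_1,Y_1),\dots,(X_n,Y_n)$ of a pair $(X,Y)$ with values in $\R^d\times\{-1,1\}$. The model is \emph{well-specified} throughout: $\P(Y=y\,|\,X)=\sigma(y\ip{\theta^*}{X})$ for some $\theta^*\in\R^d$. The \emph{signal strength} is $B=\max\{e,\|\theta^*\|\}$. The risk and its empirical version are
\[
L(\theta)=\E\log\big(1+e^{-Y\ip{\theta}{X}}\big),\qquad
\wh L_n(\theta)=\frac1n\sum_{i=1}^n\log\big(1+e^{-Y_i\ip{\theta}{X_i}}\big),
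\]
and the MLE $\wh\theta_n$ is the minimizer of $\wh L_n$, if there is one. There is none when some $\theta$ \emph{strictly separates} the data, meaning that $Y_i\ip{\theta}{X_i}>0$ for all $i$, because the positive function $\wh L_n$ then has infimum $0$. We ask how large $n$ must be for the MLE to exist, and how small the excess risk $L(\wh\theta_n)-L(\theta^*)$ then is.

\subsection{Existing results}

\paragraph{The sharp guarantee and its proof.}
For a Gaussian design, Ostrovskii and Bach~\cite{OB} obtained bounds that are polynomial in $B$, and Kuchelmeister and van de Geer~\cite{KvdG} came within a factor $\log n$ of the optimal ones under probit labels. Theorem~1 of~\cite{CLM} settles both questions. Its positive part combines a deviation bound for the empirical gradient with a lower bound on the empirical Hessian that is uniform over an ellipsoid. The Hessian bound is the hardest step. It takes two applications of the PAC-Bayes inequality and specially designed smoothing distributions. The negative part follows Cand\`es and Sur~\cite{CS}. It uses the approximate kinematic formula of conic geometry~\cite{ALMT}, and controls the statistical dimension of a random cone through Lata{\l}a's moment inequality~\cite{Lat}. Results on existence alone appear in~\cite{HLO,Kuc}.

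\paragraph{Subsequent work.}
Chen and Mazumdar~\cite{CM} sharpen the estimate of $\|\wh\theta_n\|$, and Chardon, Pathak and Zhivotovskiy~\cite{CPZ} bound the log-likelihood ratio statistic. Both use the Gaussian analysis of~\cite{CLM} as an input. Lerasle and Roche~\cite{LR} adapt the gradient and Hessian scheme to Poisson regression. We know of no other proof of the full theorem.

\subsection{Summary of contributions}

\paragraph{Existence and risk bound.}
We show that the minimizer of a random convex function can be located from its exponential moments at \emph{fixed} points (Lemma~\ref{lem:loc}). The proof uses one midpoint inequality, Jensen's inequality and the Cauchy--Schwarz inequality. For a log-likelihood, these moments are given by the Hellinger and $\chi^2$ divergences for a single observation, which we bound by two elementary integrals. No net, concentration inequality or random matrix estimate is needed.

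\paragraph{Non-existence.}
We reveal the covariates one at a time and follow the optimal exponential loss. Its mean starts at $O(n/B)$, and each new covariate removes $2/9$ on average while the loss is at least $1$ (Lemma~\ref{lem:step}). A loss below $1$ implies strict separation. This replaces the conic geometry, and removes the restriction $d\geq70$ in~\cite{CLM}.

\paragraph{Scope.}
We prove all of Theorem~1 of~\cite{CLM} and, as a by-product, a stronger form of their Theorem~3 on regular designs. Our proofs do not rely on any of the cited results. We do not recover their exponentially small bound on the probability of existence (Theorem~2 there), their results under misspecification, or their uniform Hessian bounds.

\subsection{Additional related work}

Several ingredients have clear precedents. We take from~\cite{CLM} the anisotropic norm~\eqref{eq:norm}, the regularity conditions of Section~\ref{sec:regular}, and the observation that separation by the true direction accounts for the term $Bt$. The representation of the signed data by independent Gaussian columns is that of~\cite{CS}.

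Bounding deviations of the MLE through the square root of the likelihood ratio is classical~\cite{IH}; for a concave log-likelihood in dimension one, see~\cite[\S6.1]{Pin}. The principle that convexity turns pointwise information into information on minimizers underlies the asymptotic theory of Hjort and Pollard~\cite{HP}, and Lemma~\ref{lem:loc} may be seen as a quantitative form of it. Replacing a supremum by an integral over parameters is also a familiar device~\cite{GS}, shared with the PAC-Bayes method. Finally, the exponential loss as a certificate of separation comes from boosting~\cite{FS}, and Kim and Roche~\cite{KR} build perceptron solutions by majority votes on successively revealed columns.

\subsection{Outline and notation}

Section~\ref{sec:main} states the results and Section~\ref{sec:scheme} the lemmas behind them. Section~\ref{sec:div} bounds the two divergences, Section~\ref{sec:sep} treats linear separation, and Section~\ref{sec:proofs} completes the proofs.

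We write $\|\cdot\|$ for the Euclidean norm, and $\theta^*=bu^*$ with $b\geq0$ and $\|u^*\|=1$. Coordinates, denoted by superscripts, refer to an orthonormal basis whose first vector is $u^*$. The function $\sigma'(s)=\sigma(s)\sigma(-s)$ is even, decreases on $\R_+$, and is at most $\min\{1/4,e^{-|s|}\}$.

\section{Main results}
\label{sec:main}

\subsection{Well-specified model, Gaussian design}

The following statement is Theorem~1 of~\cite{CLM}, with explicit constants that we have not optimized.

\begin{theorem}
\label{thm:gauss}
Let $X\sim\normal(0,I_d)$. If $t\geq0$ and $n\geq120\,000\,B(d+t)$, then with probability at least $1-e^{-t}$ the MLE exists, is unique, and satisfies
\[
L(\wh\theta_n)-L(\theta^*)\leq90\,000\,\frac{d+t}{n}.
\]
Conversely, if $t\geq1$ and $n\leq B(d+t)/50$, then $\P(\text{\normalfont MLE exists})\leq1-e^{-t}$.
\end{theorem}

The converse is a consequence of a bound that holds for every sample size.

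\begin{proposition}
\label{prop:sep}
If $X\sim\normal(0,I_d)$, then
\[
\P(\text{\normalfont MLE exists})\leq\min\Big\{\frac{9e}{2}\cdot\frac{n}{Bd},\ 1-\exp\Big(-\frac{en}{B}\Big)\Big\}.
\]
\end{proposition}

\subsection{Well-specified model, regular design}
\label{sec:regular}

The next result plays no role in the proof of Theorem~\ref{thm:gauss}. It shows that the method is not tied to the Gaussian distribution. For constants $K,c\geq1$, consider the following conditions:
\begin{itemize}
\item[(R1)] $\E\exp(|\ip vX|/K)\leq2$ for all unit vectors $v$;
\item[(R2)] $\P(|\ip{u^*}{X}|\leq x)\leq cx$ for all $x\geq1/B$;
\item[(R3)] for all unit vectors $v$ with $\ip{u^*}{v}\geq0$,
\[
\P\Big(|\ip{u^*}{X}|\leq\frac cB,\ |\ip vX|\geq\frac1c\max\Big\{\frac1B,\|u^*-v\|\Big\}\Big)\geq\frac1{cB}.
\]
\end{itemize}
Conditions (R2) and (R3) are Assumptions~2 and~3 of~\cite{CLM} at scale $1/B$. Their Assumption~1 gives $\E|\ip vX|^p\leq(K/2)^pp!$ for all integers $p\geq1$, and hence implies (R1).

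\begin{theorem}
\label{thm:regular}
Assume {\normalfont(R1)--(R3)} and set $d_B=(1+\log\log B)\,d$. There is a constant $C=C(c,K)$ such that, if $t\geq0$ and $n\geq CB\log^2(B)(d_B+t)$, then with probability at least $1-e^{-t}$ the MLE exists, is unique, and satisfies
\[
L(\wh\theta_n)-L(\theta^*)\leq C\log^2(B)\,\frac{d_B+t}{n}.
\]
\end{theorem}

Since $d_B\leq d\log B$, this implies Theorem~3 of~\cite{CLM}, which has $\log^4(B)(d+t)$ in both places.

\section{Proof scheme and main lemmas}
\label{sec:scheme}

\subsection{Convex localization from pointwise moments}

We will apply the following lemma to the negative log-likelihood ratio. It is proved in Section~\ref{sec:loc}.

\begin{lemma}
\label{lem:loc}
Let $|\cdot|$ be a norm on $\R^d$ and $F:\R^d\to\R$ a random convex function with $F(0)=0$. Let $a,A,r>0$ and $\eps\in(0,1)$ be such that
\[
\E e^{-F(h)/2}\leq e^{-a|h|^2}\quad\text{for }|h|\leq r,
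\qquad
\E e^{F(h)}\leq e^{A|h|^2}\quad\text{for }|h|\leq\eps r.
\]
Then
\begin{equation}
\label{eq:loc}
\P\big(F(h)\leq0\text{ for some }|h|\geq r\big)
\leq\Big(1+\frac1\eps\Big)^{d/2}\exp\Big(-\frac{a(1-\eps)^2-A\eps^2}{8}\,r^2\Big).
\end{equation}
\end{lemma}

The second assumption says that $F$ is typically not large on a small ball around $0$. If $F(h)\leq0$, convexity carries this over to a whole ball around $h/2$. A single bad point thus creates a bad set of substantial volume, which the first assumption makes unlikely.

\subsection{Bounds on the Hellinger and $\chi^2$ divergences}

For $h\in\R^d$, define the likelihood ratio of one observation and two associated divergences by
\[
R_h=\frac{\sigma(Y\ip{\theta^*+h}{X})}{\sigma(Y\ip{\theta^*}{X})},\qquad
\Dhel(h)=1-\E\sqrt{R_h},\qquad
\Dchi(h)=\E[1/R_h]-1.
\]
Averaging over the label reduces both to expectations over $X$.

\begin{lemma}
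\label{lem:label}
Let $m=\ip{\theta^*}{X}$ and $s=\ip hX$. For any distribution of $X$,
\[
\Dhel(h)\geq\frac12\,\E\big[\sigma'(m)(1-e^{-|s|/2})^2\big],
\qquad
\Dchi(h)=2\,\E\big[\sigma'(m)(\cosh s-1)\big].
\]
\end{lemma}

For large $b$, the weight $\sigma'(m)$ confines $X^1$ to a window of width of order $1/b$, which suggests rescaling this coordinate. Given $\beta\geq1$, write $h=\alpha\beta u^*+\rho w$, where $\rho\geq0$ and $w$ is a unit vector orthogonal to $u^*$, and define the norm
\begin{equation}
\label{eq:norm}
|h|_\beta=\sqrt{\alpha^2+\rho^2}.
\end{equation}
With $T=\beta X^1$ and $W=\ip wX$, we then have $s=\alpha T+\rho W$.

\begin{lemma}
\label{lem:gauss}
Let $X\sim\normal(0,I_d)$ and $\beta=\max\{1,b\}$. If $|h|_\beta\leq1/2$, then
\[
\Dhel(h)\geq\frac{|h|_\beta^2}{1000\,\beta},\qquad
\Dchi(h)\leq\frac{3\,|h|_\beta^2}{\beta}.
\]
\end{lemma}

\subsection{Effect of one Gaussian covariate}

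For a linear subspace $V\subset\R^n$, let
\[
S(V)=\inf_{v\in V}\sum_{i=1}^ne^{-v_i}\in[0,n].
\]
If $S(V)<1$, then $V$ contains a vector whose entries are all positive. Proposition~\ref{prop:sep} rests on the following estimate.

\begin{lemma}
\label{lem:step}
Let $V\subset\R^n$ be a fixed subspace with $S(V)\geq1$, and let $G\sim\normal(0,I_n)$. Then
\[
\E\,S(V+\R G)\leq S(V)-\frac29.
\]
\end{lemma}

\section{Proofs of the bounds on divergences}
\label{sec:div}

\begin{proof}[Proof of Lemma~\ref{lem:label}]
Condition on $X$. The variable $R_h$ takes a value $R_+$ with probability $p=\sigma(m)$ and a value $R_-$ with probability $1-p$, and it has mean $1$. In particular, $\max\{R_+,R_-\}\geq1$. Moreover $p(1-p)=\sigma'(m)$, and $R_+/R_-=e^s$ because $\sigma(x)/\sigma(-x)=e^x$. Using $2(1-x)\geq1-x^2$, we get
\[
2\big(1-\E[\sqrt{R_h}\,|\,X]\big)\geq\Var(\sqrt{R_h}\,|\,X)
=\sigma'(m)\big(\sqrt{R_+}-\sqrt{R_-}\big)^2
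\geq\sigma'(m)(1-e^{-|s|/2})^2.
\]
Similarly,
\[
\E[1/R_h\,|\,X]=\E[R_h\,|\,X]\,\E[1/R_h\,|\,X]
=p^2+(1-p)^2+2p(1-p)\cosh s,
\]
which equals $1+2\sigma'(m)(\cosh s-1)$. It remains to take expectations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Here $T\sim\normal(0,\beta^2)$ and $W\sim\normal(0,1)$ are independent, and $m=bT/\beta$.

\emph{Lower bound.} We restrict the expectation to $(T,W)\in[-1,1]^2$, where the joint density is at least $1/(2\pi e\beta)$. On this square, $\sigma'(m)\geq\sigma'(1)\geq0.19$. Also $|s|\leq1/\sqrt2$, so that $1-e^{-|s|/2}\geq|s|/2-s^2/8\geq0.4|s|$. By Lemma~\ref{lem:label},
\[
\Dhel(h)\geq\frac{0.19\cdot0.16}{4\pi e\beta}\int_{[-1,1]^2}(\alpha x+\rho y)^2\di x\di y
=\frac{0.19\cdot0.16}{3\pi e\beta}\,|h|_\beta^2
\geq\frac{|h|_\beta^2}{1000\,\beta}.
\]

\emph{Upper bound.} For all $x\in\R$ we have $\sigma'(bx/\beta)\,e^{-x^2/(2\beta^2)}\leq e^{-|x|}$. If $b\geq1$, this follows from $\sigma'(x)\leq e^{-|x|}$. If $b<1$, it follows from $\sigma'\leq1/4$ and $e^{-x^2/2}\leq e^{1/2-|x|}$. Since $\E[\cosh s\,|\,T]=e^{\rho^2/2}\cosh(\alpha T)$, Lemma~\ref{lem:label} gives
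\[
\Dchi(h)\leq\frac{2}{\sqrt{2\pi}\,\beta}\int_\R e^{-|x|}\big(e^{\rho^2/2}\cosh(\alpha x)-1\big)\di x
=\frac{4}{\sqrt{2\pi}\,\beta}\Big(\frac{e^{\rho^2/2}}{1-\alpha^2}-1\Big).
\]
Finally, $e^{-\rho^2/2}(1-\alpha^2)\geq(1-\rho^2)(1-\alpha^2)\geq1-|h|_\beta^2\geq3/4$. The last bracket is therefore at most $\frac43|h|_\beta^2$, and $16/(3\sqrt{2\pi})\leq3$.
\end{proof}

\section{Linear separation: Proof of Proposition~\ref{prop:sep}}
\label{sec:sep}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Write $S=S(V)$ and $\delta=2/(3\sqrt S)\leq1$. Fix $v\in V$ and set $q_i=e^{-v_i}$. The key point is that $2v$ also lies in $V$, so that
\[
\|q\|^2=\sum_{i=1}^ne^{-2v_i}\geq S.
\]
We move from $v$ to $v+\delta\tau G$, where $\tau$ is the sign of $\ip qG$. Let $N\sim\normal(0,1)$. Weighting the law of $G$ by $e^{-\delta G_i-\delta^2/2}$ shifts $G_i$ by $-\delta$. Together with the symmetry of $G$, this gives
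\[
\E e^{-\delta\tau G_i}
=2\,\E\big[e^{-\delta G_i}\mathbf 1\{\ip qG>0\}\big]
=e^{\delta^2/2}\,\P\Big(|N|>\frac{\delta q_i}{\|q\|}\Big)
\leq e^{\delta^2/2}\Big(1-\frac{2\delta q_i}{3\|q\|}\Big).
\]
The last step uses $\P(|N|\leq x)\geq2x/3$ for $x\in[0,1]$, which holds by concavity since $\P(|N|\leq1)>2/3$. Multiplying by $q_i$ and summing, we obtain
\[
\E\,S(V+\R G)\leq e^{\delta^2/2}\Big(\sum_{i=1}^nq_i-\frac{2\delta}3\|q\|\Big)
\leq e^{\delta^2/2}\Big(\sum_{i=1}^ne^{-v_i}-\delta^2S\Big).
\]
The infimum of the right-hand side over $v\in V$ is $e^{\delta^2/2}(1-\delta^2)S$. As $1-\delta^2\leq(1-\delta^2/2)^2\leq e^{-\delta^2/2}(1-\delta^2/2)$, this is at most $(1-\delta^2/2)S=S-2/9$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
With $m=bX^1$, we have $\sigma(\pm m)=e^{\pm m/2}/(2\cosh(m/2))$. The density of $X^1$ is at most $1/\sqrt{2\pi}$ and $\int_\R\mathrm dx/\cosh x=\pi$, so
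\begin{equation}
\label{eq:gamma}
\gamma:=\E e^{-Ym/2}=\E\Big[\frac1{\cosh(m/2)}\Big]\leq\min\Big\{1,\frac{\sqrt{2\pi}}{b}\Big\}\leq\frac eB.
\end{equation}

\emph{First bound.} Consider the columns $Z^j=(Y_iX_i^j)_{i\leq n}\in\R^n$. The vector $(X^2,\dots,X^d)$ is standard Gaussian and independent of $(X^1,Y)$. Hence $Z^1,\dots,Z^d$ are independent, and $Z^j\sim\normal(0,I_n)$ for $j\geq2$. Let $S_k=S(\mathrm{span}\{Z^1,\dots,Z^k\})$, so that $S_1\geq\dots\geq S_d$. The choice $v=bZ^1/2$ shows that $\E S_1\leq n\gamma$.

If $S_d<1$, the data are strictly separated. The MLE thus exists with probability at most $p=\P(S_d\geq1)$. Applying Lemma~\ref{lem:step} conditionally on $Z^1,\dots,Z^k$ yields, for $1\leq k<d$,
\[
\E S_{k+1}\leq\E S_k-\tfrac29\,\P(S_k\geq1)\leq\E S_k-\tfrac29\,p.
\]
Therefore $p\leq\E S_d\leq n\gamma-\frac29(d-1)p$, which gives $p\leq9n\gamma/(2d)\leq9en/(2Bd)$.

\emph{Second bound.} By~\eqref{eq:gamma}, we have $\P(YX^1\leq0)=\E\sigma(-|m|)\leq\gamma/2$ and $\gamma\leq1$. So $u^*$ strictly separates the data with probability at least $(1-\gamma/2)^n\geq e^{-n\gamma}\geq\exp(-en/B)$.
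\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\subsection{Preliminaries: convex localization}
\label{sec:loc}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
Consider the ball $\mathcal B=\{g:|g|\leq\eps r\}$, the shell $\mathcal S=\{x:(1-\eps)r\leq|x|\leq(1+\eps)r\}$, and the random variables
\[
I=\frac1{\vol(\mathcal B)}\int_{\mathcal B}e^{F(g)/4}\di g,
\qquad
J=\frac1{\vol(\mathcal B)}\int_{\mathcal S}e^{-F(x/2)/2}\di x.
\]
Let $E$ be the event in~\eqref{eq:loc}. Since $F$ is convex and $F(0)=0$, on $E$ there is a point $h$ with $|h|=r$ and $F(h)\leq0$. For every $g\in\mathcal B$, we then have $h+g\in\mathcal S$ and
\[
F\Big(\frac{h+g}2\Big)\leq\frac{F(h)+F(g)}2\leq\frac{F(g)}2.
\]
Restricting the integral in $J$ to $h+\mathcal B$ and using Jensen's inequality, we find that on $E$,
\[
J\geq\frac1{\vol(\mathcal B)}\int_{\mathcal B}e^{-F(g)/4}\di g\geq\frac1I.
\]
Thus $\P(E)\leq\E\sqrt{IJ}\leq\sqrt{\E I\cdot\E J}$ by the Cauchy--Schwarz inequality. By Fubini's theorem and the assumptions,
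\[
\E I\leq e^{A\eps^2r^2/4},\qquad
\E J\leq\Big(1+\frac1\eps\Big)^de^{-a(1-\eps)^2r^2/4}.
\]
For the first bound we used $\E e^{F(g)/4}\leq(\E e^{F(g)})^{1/4}$. For the second we used $\vol(\mathcal S)\leq(1+1/\eps)^d\vol(\mathcal B)$, and $(1-\eps)r/2\leq|x/2|\leq r$ for $x\in\mathcal S$. This proves~\eqref{eq:loc}.
\end{proof}

From now on, $F(h)=n\big(\wh L_n(\theta^*+h)-\wh L_n(\theta^*)\big)$. This function is convex and vanishes at $0$, and $e^{-F(h)}$ is a product of $n$ independent copies of $R_h$. Moreover, $L(\theta^*+h)-L(\theta^*)=\E\log(1/R_h)$. The inequality $1+x\leq e^x$ therefore gives, for every $h$,
\begin{equation}
\label{eq:three}
\E e^{-F(h)/2}\leq e^{-n\Dhel(h)},\qquad
\E e^{F(h)}\leq e^{n\Dchi(h)},\qquad
L(\theta^*+h)-L(\theta^*)\leq\Dchi(h).
\end{equation}
Outside the event $E$ of~\eqref{eq:loc}, the continuous function $F$ is positive on $\{|h|\geq r\}$, so it attains its minimum in $\{|h|<r\}$. In addition, the $X_i$ span $\R^d$, since otherwise $F$ would vanish on a line. Hence $F$ is strictly convex. In summary,
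\begin{equation}
\label{eq:exist}
\text{outside $E$, the MLE exists, is unique, and satisfies }|\wh\theta_n-\theta^*|<r.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:gauss}}

Let $\beta=\max\{1,b\}\leq B$ and $r^2=30\,000\,\beta(d+t)/n$. The condition on $n$ ensures that $r\leq1/2$. By~\eqref{eq:three} and Lemma~\ref{lem:gauss}, we may apply Lemma~\ref{lem:loc} with the norm $|\cdot|_\beta$ and
\[
a=\frac n{1000\,\beta},\qquad A=\frac{3n}\beta,\qquad\eps=\frac1{100}.
\]
We have $a(1-\eps)^2-A\eps^2\geq2a/3$ and $ar^2=30(d+t)$. As $101<e^5$, this yields
\[
\P(E)\leq101^{d/2}e^{-5(d+t)/2}\leq e^{-t}.
\]
Outside $E$, the MLE exists and is unique by~\eqref{eq:exist}. By~\eqref{eq:three} and Lemma~\ref{lem:gauss}, its excess risk is at most $3r^2/\beta=90\,000\,(d+t)/n$.

For the converse, let $t\geq1$ and $n\leq B(d+t)/50$. If $t\leq d$, the first bound of Proposition~\ref{prop:sep} is at most $9e/50<1/2<1-e^{-t}$. If $t>d$, then $en/B\leq t$ and the second bound is at most $1-e^{-t}$. \qed

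\subsection{Proof of Theorem~\ref{thm:regular}}

Only Lemma~\ref{lem:gauss} has to be replaced. We now take $\beta=B$ in~\eqref{eq:norm}.

\paragraph{Lower bound on $\Dhel$.}
Let $0<|h|_B\leq1$, and choose the sign in $v=\pm h/\|h\|$ so that $\ip{u^*}{v}\geq0$. Since $|v|_B\leq1/B+\|u^*-v\|$, the event in (R3) implies that $|m|\leq c$ and $|s|\geq|h|_B/(2c)$. Lemma~\ref{lem:label} and the inequality $1-e^{-x}\geq x/2$ on $[0,1]$ give
\[
\Dhel(h)\geq\frac{\kappa\,|h|_B^2}{B},\qquad\text{where }\kappa=\frac{\sigma'(c)}{128c^3}.
\]

\paragraph{Upper bound on $\Dchi$.}
Let $r_0=1/(3K\log B)$. We claim that
\begin{equation}
\label{eq:claim}
\E\big[\sigma'(m)e^{|s|}\big]\leq\frac{8c}B\qquad\text{when }|h|_B=r_0.
\end{equation}
If $b<e$, then $B=e$ and $\|h\|\leq er_0\leq1/K$, so~\eqref{eq:claim} follows from (R1). If $b\geq e$, then $m=T$ and
\[
\sigma'(m)e^{|s|}\leq e^{-|T|/2}e^{r_0|W|}\leq2e^{-|T|/2}+\frac{e^{|W|/K}}B.
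\]
Indeed, $e^{r_0|W|}\leq2$ when $|W|\leq2K\log B$, and otherwise $e^{r_0|W|}\leq e^{|W|/(2K)}\leq e^{|W|/K}/B$. By (R2),
\[
\E e^{-|T|/2}=\frac12\int_0^\infty e^{-x/2}\,\P(|T|\leq x)\di x
\leq\frac c{2B}\int_0^\infty(1+x)e^{-x/2}\di x=\frac{3c}B.
\]
Together with (R1), this proves~\eqref{eq:claim}. For $\lambda\in[0,1]$, the power series of $\cosh$ shows that $2(\cosh(\lambda s)-1)\leq\lambda^2e^{|s|}$. Lemma~\ref{lem:label} and~\eqref{eq:claim} therefore give
\[
\Dchi(h)\leq\frac{8c\,|h|_B^2}{r_0^2B}\qquad\text{whenever }|h|_B\leq r_0.
\]

\paragraph{Conclusion of the proof.}
For $r\leq r_0$, apply Lemma~\ref{lem:loc} with $a=\kappa n/B$, $A=8cn/(r_0^2B)$ and $\eps=(r_0/8)\sqrt{\kappa/c}$. Then $\eps\leq1/2$ and $A\eps^2=a/8$, so that
\[
\P(E)\leq\exp\Big(\frac d2\log\Big(1+\frac1\eps\Big)-\frac{\kappa nr^2}{64B}\Big).
\]
Since $1/\eps=24K\sqrt{c/\kappa}\,\log B$, the right-hand side is at most $e^{-t}$ for $r^2=C_0B(d_B+t)/n$, where $C_0$ depends only on $c$ and $K$. Set $C=72cK^2C_0$. The condition on $n$ then ensures that $r\leq r_0$. Outside $E$, the MLE exists and is unique by~\eqref{eq:exist}, and by~\eqref{eq:three} its excess risk is at most $8cr^2/(r_0^2B)=C\log^2(B)(d_B+t)/n$. \qed

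\end{document}
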